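\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\title{A short proof of local well-posedness for density-dependent
incompressible fluids with non-Lipschitz velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
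We give a short, self-contained proof of B. Haspot's theorem on the
density-dependent incompressible Navier-Stokes system in $\R^N$, $N\geq2$, with
initial velocity in the critical space $B^{N/p-1}_{p,r}$, $1<p<\infty$,
$1\leq r<\infty$. Existence and uniqueness are obtained in the whole range of
indices of the original statement, and the smallness assumption on the density
is not needed. All the product, commutator and transport estimates follow from
one inequality on dyadic blocks. The velocity is then found by a contraction,
and the density by Schauder's theorem.
\end{abstract}

\section{Introduction}

An incompressible fluid with density $\rho>0$, velocity $u$, pressure $\Pi$ and
constant viscosity $\mu>0$, driven by a force $f$, obeys the equations
\begin{equation}\label{INS}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\mu\D u+\n\Pi=\rho f,\\
\dv u=0.
\end{cases}
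\end{equation}
The theory of finite energy weak solutions is presented in \cite{Li}, and the
first uniqueness results are due to O. Ladyzhenskaya and V. Solonnikov
\cite{LS}. The system is invariant under
$(\rho,u)(t,x)\mapsto(\rho,lu)(l^2t,lx)$, which singles out the spaces
$B^{N/p-1}_{p,r}$ for the initial velocity. For constant density they were used
by M. Cannone, Y. Meyer and F. Planchon \cite{CMP}.

For variable density, most results in these spaces concern $r=1$, where the
velocity lies in $L^1_T(\mathrm{Lip})$. R. Danchin \cite{Da03}, H. Abidi and
M. Paicu \cite{AP}, and R. Danchin and P. B. Mucha \cite{DM} treated densities
close to a constant. Large variations of the density were allowed, for
particular dimensions and ranges of $p$, in \cite{AGZ,Bu,Xu}.

When $r>1$ the velocity need not be Lipschitz, and the density may lose
regularity. B. Haspot \cite{H1} (see also \cite{H2}) obtained local
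well-posedness by giving the density $\e$ extra derivatives. J. Huang, M. Paicu
and P. Zhang \cite[Theorem 1.2]{HPZ} proved a global counterpart under a
smallness condition, in a narrower range of indices. More recently, R. Hu et al.
\cite{HNS} constructed solutions in $\R^3$ for $C^1$ densities and velocities in
$L^2\cap\mathrm{VMO}^{-1}$, a setting in which they leave uniqueness open.

Our purpose is to give a simpler proof of the main theorem of \cite{H1}. In
terms of $a=\rho^{-1}-1$, the Cauchy problem for \eqref{INS} is
\begin{equation}\label{sys}
\begin{cases}
\p_ta+u\cdot\n a=0,\\
\p_tu+u\cdot\n u+(1+a)(\n\Pi-\mu\D u)=f,\\
\dv u=0,\qquad (a,u)|_{t=0}=(a_0,u_0).
\end{cases}
\end{equation}
The Besov spaces below are nonhomogeneous. They are defined in Section
\ref{sLP}.

\begin{theorem}\label{main}
Let $N\geq2$, $1\leq r<\infty$, $1\leq p_1<\infty$, $1<p_2<\infty$ and $\e>0$
satisfy
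\begin{equation}\label{hyp}
\frac N{p_1}+\e<\frac N{p_2}+1,\qquad \frac N{p_2}-1\leq\frac N{p_1},\qquad
\frac1{p_1}+\frac1{p_2}>\frac1N.
\end{equation}
Consider a divergence free field $u_0\in B^{N/p_2-1}_{p_2,r}$, a force
$f\in\tL^1_{loc}(\R^+;B^{N/p_2-1}_{p_2,r})$, and
$a_0\in B^{N/p_1+\e}_{p_1,\infty}$ with $\inf(1+a_0)>0$. Then, for some $T>0$,
system \eqref{sys} has a solution on $[0,T]$ such that $\inf(1+a)>0$ and
\begin{equation}\label{class}
\begin{gathered}
a\in\tC_T(B^{N/p_1+\e/2}_{p_1,\infty}),\qquad
u\in\tC_T(B^{N/p_2-1}_{p_2,r})\cap\tL^1_T(B^{N/p_2+1}_{p_2,r}),\\
\n\Pi\in\tL^1_T(B^{N/p_2-1}_{p_2,r}).
\end{gathered}
\end{equation}
If moreover
\begin{equation}\label{hypU}
\frac1{p_1}+\frac1{p_2}\geq\frac2N,
\end{equation}
there is no other solution with these properties.
\end{theorem}

\begin{remark}
Theorem 1 of \cite{H1} is this statement with the additional assumption that
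$\|a_0\|_{B^{N/p_1}_{p_1,\infty}}$ is small. Theorem 2 of \cite{H1} is the case
$p_2=2$, without smallness. Both are therefore contained in Theorem \ref{main}.
The boundedness of $a_0$, which is assumed there, follows by embedding. The
index $r=\infty$ is discussed in Section \ref{sinf}.
\end{remark}

\begin{remark}
We work in $\R^N$. The proof applies equally in a periodic box, where condition
(K4) of Section \ref{sex} is simply dropped.
\end{remark}

The proof in \cite{H1} starts from smooth solutions and bounds them by a
bootstrap on eight conditions. It uses a blow-up criterion, the log-Lipschitz
transport theory of \cite{BCD}, and a Stokes estimate with time dependent
coefficient in which the cases $p_2=2$ and $p_2\neq2$ differ. Uniqueness
requires a separate argument when $N=2$ or when equality holds in \eqref{hypU}.
We avoid these steps by means of three observations.
\begin{itemize}
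\item One bound for $\D_j(gh)-S_{j-1}g\,\D_jh$ (Lemma \ref{key}) contains all
the paradifferential calculus that is needed, including the estimate with loss
for the transport equation.
\item The density is subcritical, so $a-a_0$ is a small multiplier for short
times, and only the Stokes system with the \emph{time independent} coefficient
$b=1+a_0$ has to be inverted. Since $b$ commutes with the Leray projector up to
lower order terms, each block of the velocity solves the scalar equation
$\p_tv-\mu b\D v=F$. This equation has an immediate energy estimate in
$L^p(b^{-1}dx)$, for every $p$ and every size of $b$.
\item The velocity depends continuously on the density, and the densities
range over a compact set. Thus the velocity and the pressure converge strongly,
in the very norms of \eqref{class}.
\end{itemize}
The limit cases of \eqref{hyp} and \eqref{hypU} are interior points for all our
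estimates, so they need no special treatment.

The individual tools have antecedents. Lemma \ref{key} is a way of organizing
the decomposition of J.-M. Bony \cite{Bo} and the usual commutator estimates
\cite[Chapter 2]{BCD}. Proposition \ref{transport} is a version with two
Lebesgue exponents of an estimate of R. Danchin and M. Paicu \cite{DP}. Its
proof uses frequency dependent weights, as they do, and the idea of losing
estimates goes back to H. Bahouri and J.-Y. Chemin \cite{BC}. The Stokes system
with coefficient $\rho_0$ is central to the Lagrangian approach
\cite{DM,Bu,Xu}. H. Xu \cite{Xu} also passes through the operator $b\D$, and
the density is frozen in time in \cite{HNS} as well. The compactness argument
for the pressure is modelled on T. Iwaniec and C. Sbordone \cite{IS}. Lemma
\ref{bern} is known, see \cite{Da01,Pl}. Combining Schauder's theorem with a
regularized transport field is classical for weak solutions \cite{Li}. All these
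estimates are proved below, and we quote only textbook facts.

Section \ref{sLP} sets up the function spaces and the product laws. The Stokes
system is solved in Section \ref{sSt}, and the transport equation is estimated
in Section \ref{sTr}. Sections \ref{sex} and \ref{sun} contain the proofs of
existence and uniqueness, and Section \ref{sinf} comments on $r=\infty$. The
elliptic estimates and Lemma \ref{key} are proved in the appendix.

\section{Littlewood-Paley theory and Besov spaces}\label{sLP}

We write $\|\cdot\|_p$ for the norm of $L^p$, $p'$ for the conjugate exponent,
and $j\vee l=\max(j,l)$. The constants implied by $\lesssim$ never depend on
$T$ or on the dyadic indices.

\subsection{Definitions and standard facts}

Fix a smooth radial function $\chi$, supported in $\{|\xi|\leq4/3\}$ and equal
to $1$ on $\{|\xi|\leq3/4\}$. Put $\D_{-1}=\chi(D)$,
$\D_j=\chi(2^{-j-1}D)-\chi(2^{-j}D)$ for $j\geq0$, and
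$S_j=\sum_{-1\leq k\leq j-1}\D_k$. All dyadic indices are $\geq-1$. The Besov
norms and the Chemin-Lerner norms \cite{CL} are
\[
\|h\|_{B^\tau_{p,r}}=\big\|(2^{j\tau}\|\D_jh\|_p)_j\big\|_{\ell^r},\qquad
\|h\|_{\tL^m_T(B^\tau_{p,r})}
=\big\|(2^{j\tau}\|\D_jh\|_{L^m(0,T;L^p)})_j\big\|_{\ell^r},
\]
and $\tC_T(B^\tau_{p,r})=\tL^\infty_T(B^\tau_{p,r})\cap C([0,T];B^\tau_{p,r})$.
By definition, $\tL^\infty_T(B^\tau_{p,\infty})=L^\infty_T(B^\tau_{p,\infty})$,
and $\tL^1_T(B^\tau_{p,r})\hookrightarrow L^1_T(B^{\tau'}_{p,1})$ if
$\tau'<\tau$.

We use the following classical facts; see \cite{BCD} for most of them.
\begin{itemize}
\item (Bernstein) If $\widehat h$ is supported in $\{|\xi|\leq C2^j\}$ and
$p\leq m$, then $\|\n^kh\|_m\lesssim2^{j(k+N/p-N/m)}\|h\|_p$. If $\widehat h$
is supported in an annulus of size $2^j$, then
$2^j\|h\|_p\lesssim\|\n h\|_p$ and
$\|\n\D^{-1}h\|_p\lesssim2^{-j}\|h\|_p$.
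\item The projectors $\cQ=\n\D^{-1}\dv$ and $\cP=\mathrm{Id}-\cQ$ are bounded on
$L^p$, hence on $B^\tau_{p,r}$, for $1<p<\infty$.
\item $C^\infty_c$ is dense in $B^\tau_{p,1}$ for $p<\infty$. Multiplication by
a function of $C^\infty_c$ is compact from $B^\tau_{p,1}$ to $B^{\tau'}_{p,1}$
if $\tau'<\tau$.
\item $B^\sigma_{q,\infty}=(L^q,W^{k,q})_{\sigma/k,\infty}$ for
$0<\sigma<k\in\mathbb N$.
\end{itemize}

\subsection{Products and commutators}

In this subsection $p,q\in[1,\infty]$ are arbitrary, and
\[
\nu_+=\frac N{\max(p,q)},\qquad\nu_-=\frac N{\max(p',q)},\qquad
\omega(i)=\begin{cases}2^{-i\nu_+}&\text{if }i\geq0,\\
2^{i\nu_-}&\text{if }i<0.\end{cases}
\]
The symbol $D_j$ stands for $\D_j$ or, when $1<p<\infty$, for $\D_j\cP$ or
$\D_j\cQ$. Products are understood as $gh=\sum_{k,l}\D_kg\,\D_lh$. The proof of
the next lemma, given in Section \ref{sComm}, shows that each block of this
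series converges absolutely in $L^p$ when the right-hand side of \eqref{keyeq}
is finite.

\begin{lemma}\label{key}
Set $R_j=D_j(gh)-S_{j-1}g\,D_jh$ and
$G_n=\sum_{k\leq n+3}2^{k-n}\,2^{kN/q}\|\D_kg\|_q$. Then
\begin{equation}\label{keyeq}
\|R_j\|_p\lesssim\sum_l\omega(j-l)\,G_{j\vee l}\,\|\D_lh\|_p.
\end{equation}
\end{lemma}

\begin{corollary}\label{prod}
Let $m,r\in[1,\infty]$ and $\alpha<1$, and assume that
\begin{equation}\label{cond}
\tau\leq\tau'+\alpha,\qquad\tau<\nu_++\alpha,\qquad\tau'>-\nu_--\alpha.
\end{equation}
Put $K=\|g\|_{\tL^m_T(B^{N/q+\alpha}_{q,\infty})}
\|h\|_{\tL^{m'}_T(B^{\tau'}_{p,r})}$.
\begin{enumerate}
\item[(i)] We have
$\|(2^{j\tau}\|R_j\|_{L^1_T(L^p)})_j\|_{\ell^r}\lesssim K$.
\item[(ii)] If $\alpha>0$, the same bound holds with $[D_j,g]h$ in place of
$R_j$.
\item[(iii)] If $\alpha<0$, or if $\alpha>0$ and $\tau=\tau'$, then
$\|gh\|_{\tL^1_T(B^\tau_{p,r})}\lesssim K$.
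\end{enumerate}
Taking $g$ and $h$ independent of time gives the corresponding stationary
estimates.
\end{corollary}

\begin{proof}
Normalize the norm of $g$ to be $1$. As $\alpha<1$, we have
$\|G_n\|_{L^m(0,T)}\lesssim2^{-n\alpha}$. By \eqref{keyeq} and H\"older's
inequality in time, the sequence in (i) is bounded by the image of
$(2^{l\tau'}\|\D_lh\|_{L^{m'}_T(L^p)})_l$ under the matrix
\[
\omega(j-l)\,2^{j\tau-l\tau'-\alpha(j\vee l)}=
\begin{cases}
2^{-(j-l)(\nu_++\alpha-\tau)}\,2^{l(\tau-\tau'-\alpha)}&\text{if }l\leq j,\\
2^{-(l-j)(\nu_-+\alpha+\tau')}\,2^{j(\tau-\tau'-\alpha)}&\text{if }l>j.
\end{cases}
\]
By \eqref{cond} these entries decay geometrically in $|j-l|$, so Young's
inequality gives (i).

If $\alpha>0$, then $\|g-S_{j-1}g\|_{L^m_T(L^\infty)}\lesssim2^{-j\alpha}$, and
(ii) follows from $[D_j,g]h=R_j-(g-S_{j-1}g)D_jh$. For (iii), write
$\D_j(gh)=[\D_j,g]h+g\D_jh$ if $\alpha>0$. If $\alpha<0$, write
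$\D_j(gh)=R_j+S_{j-1}g\,\D_jh$ and use
$\|S_{j-1}g\|_{L^m_T(L^\infty)}\lesssim2^{-j\alpha}$.
\end{proof}

\subsection{The indices and spaces of the theorem}\label{sInd}

From now on we assume \eqref{hyp} and write
\[
q=p_1,\quad p=p_2,\quad s=\frac Np-1,\quad\gamma=\frac\e2,\quad
A^\alpha=B^{N/q+\alpha}_{q,\infty},\quad F^\tau_T=\tL^1_T(B^\tau_{p,r}).
\]
Note that $A^\alpha\hookrightarrow L^q\cap C_b$ for $\alpha>0$. The first two
conditions in \eqref{hyp} give $\e<2$, so $0<\gamma<1$. The first one also
gives
\begin{equation}\label{upper}
\frac Nq+\alpha<1+\nu_+\quad\text{whenever }\alpha<\min(1,\e).
\end{equation}
Since $N/p+N/p'=N\geq2$, the last two conditions give
\begin{equation}\label{srange}
-\nu_-<s\leq\nu_+.
\end{equation}
If \eqref{hypU} holds, then $2N/p+1>N/p+N/q\geq2$, and we get in addition
\begin{equation}\label{srangeU}
s-1\geq-\nu_-\qquad\text{and}\qquad p<2N.
\end{equation}
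Thus the open interval $J=(-\nu_--\gamma,\nu_++\gamma)$ contains $s$, and under
\eqref{hypU} it contains $s-1$. By Corollary \ref{prod} (iii),
\begin{equation}\label{mult}
\|ah\|_{F^\tau_T}\lesssim\|a\|_{L^\infty_T(A^\gamma)}\|h\|_{F^\tau_T}
\quad\text{for }\tau\in J.
\end{equation}

Let $E^\tau_T$ be the Banach space of pairs $U=(u,\n\Pi)$ such that
\[
\dv u=0,\qquad u\in\tC_T(B^\tau_{p,r})\cap F^{\tau+2}_T,\qquad
\p_tu,\ \n\Pi\in F^\tau_T,
\]
normed by the sum of the four norms. To each such $U$ we attach the field
$w=\mu\D u-\n\Pi$, which satisfies $\cP w=\mu\D u$ and $\cQ w=-\n\Pi$. We also
set
\[
[U]_\tau=\|u\|_{\tL^4_T(B^{\tau+1/2}_{p,r})}
+\|u\|_{\tL^{4/3}_T(B^{\tau+3/2}_{p,r})}
+\|u\|_{F^{\tau+2}_T}+\|\n\Pi\|_{F^\tau_T}.
\]
H\"older's inequality gives $[U]_\tau\lesssim\|U\|_{E^\tau_T}$. Since $r$ and
all the time exponents in $[U]_\tau$ are finite, dominated convergence shows
that
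\begin{equation}\label{small}
[U]_\tau\to0\quad\text{as }T\to0,\ \text{for each fixed }U.
\end{equation}

\begin{corollary}\label{conv}
Suppose that $\tau=s$, or that $\tau=s-1$ and $p<2N$. Then, for $U\in E^s_T$
and $\bar U\in E^\tau_T$,
\[
\|u\otimes\bar u\|_{F^{\tau+1}_T}\lesssim[U]_s\,[\bar U]_\tau.
\]
\end{corollary}

\begin{proof}
Let $g$ and $h$ be components of $u$ and $\bar u$. Apply Corollary \ref{prod}
(i) with both Lebesgue exponents equal to $p$, with $\alpha=1/2$ and $m=4/3$,
and with $(\tau+1,\tau+1/2)$ in place of $(\tau,\tau')$. Conditions
\eqref{cond} hold because $-N/\max(p,p')<\tau+1\leq N/p$. For the remaining
term $S_{j-1}g\,\D_jh$, combine
$\|S_{j-1}g\|_{L^4_T(L^\infty)}\lesssim2^{j/2}[U]_s$ with the norm of $h$ in
$\tL^{4/3}_T(B^{\tau+3/2}_{p,r})$.
\end{proof}

\section{Estimates for the Stokes system with a variable coefficient}\label{sSt}

In this section $a_0\in A^\gamma$ does not depend on time, and
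$\inf(1+a_0)>0$. For $\theta\in[0,1]$ we set $b_\theta=1+\theta a_0$. These
functions are bounded above and below by positive constants, uniformly in
$\theta$. Constants may depend on $a_0$ and $\mu$.

\begin{proposition}\label{stokes}
Let $\tau\in J$. There exist $T_0\in(0,1]$ and $C_0$ such that, for $T\leq T_0$,
$g\in F^\tau_T$ and divergence free $u_0\in B^\tau_{p,r}$, the problem
\[
\p_tu+(1+a_0)(\n\Pi-\mu\D u)=g,\qquad u(0)=u_0,
\]
has a unique solution $U\in E^\tau_T$. It satisfies
\begin{equation}\label{stokeseq}
\|U\|_{E^\tau_T}\leq C_0\big(\|u_0\|_{B^\tau_{p,r}}+\|g\|_{F^\tau_T}\big).
\end{equation}
\end{proposition}

We need two elliptic inequalities, which are proved in Section \ref{sEll}.

\begin{lemma}\label{ell}
Let $\tau\in J$. For all $\theta\in[0,1]$ and all $z\in B^\tau_{p,1}$ with
$\cQ z=z$, we have
$\|z\|_{B^\tau_{p,1}}\lesssim\|\cQ(b_\theta z)\|_{B^\tau_{p,1}}$.
\end{lemma}

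\begin{lemma}\label{bern}
Let $v=\D_jh\in L^p$ be real valued. Then $-\int|v|^{p-2}v\,\D v\,dx$ is
nonnegative. If $j\geq0$, it is at least $c2^{2j}\|v\|_p^p$, where
$c=c(N,p)>0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{stokes}]
Let $T\leq1$, and let $U\in E^\tau_T$ satisfy $\p_tu=b_\theta w+g$ and
$u(0)=u_0$. We first prove \eqref{stokeseq} uniformly in $\theta$. Applying
$\D_j\cP$ and $\D_j\cQ$ to the equation gives
\begin{align}
\p_t\D_ju-\mu b_\theta\D\D_ju&=\D_j\cP g+\theta[\D_j\cP,a_0]w=:H_j,
\label{blockP}\\
b_\theta\D_j\n\Pi&=\D_j\cQ g+\theta[\D_j\cQ,a_0]w.\label{blockQ}
\end{align}
Let $v$ be a component of $\D_ju$, and let
$y=(\int b_\theta^{-1}|v|^pdx)^{1/p}$, which is comparable to $\|v\|_p$.
Multiply the equation for $v$ by $b_\theta^{-1}|v|^{p-2}v$ and integrate. The
coefficient disappears from the viscous term, and Lemma \ref{bern} yields
$y'+c2^{2j}y\lesssim\|H_j\|_p$ for $j\geq0$, and $y'\lesssim\|H_j\|_p$ for
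$j=-1$. As $T\leq1$, we get in both cases
\begin{equation}\label{blockest}
\|\D_ju\|_{L^\infty_T(L^p)}+2^{2j}\|\D_ju\|_{L^1_T(L^p)}
\lesssim\|\D_ju_0\|_p+\|H_j\|_{L^1_T(L^p)}.
\end{equation}
The pressure is bounded by dividing \eqref{blockQ} by $b_\theta$, and then
$\p_tu$ is bounded by \eqref{blockP}. Fix $\zeta\in(0,\gamma]$ such that
$\tau-\zeta\in J$. Corollary \ref{prod} (ii), with $\alpha=\gamma$ and
$\tau'=\tau-\zeta$, controls the two commutators. Hence
\begin{equation}\label{almost}
\|U\|_{E^\tau_T}\lesssim\|u_0\|_{B^\tau_{p,r}}+\|g\|_{F^\tau_T}
+\|w\|_{L^1_T(B^{\tau-\zeta}_{p,1})}.
\end{equation}

To handle the last term, note that
$\cQ(b_\theta\n\Pi)=\cQ(g+\mu b_\theta\D u)$. Lemma \ref{ell} and Corollary
\ref{prod} (iii), applied at almost every time, give
\[
\|w\|_{L^1_T(B^{\tau-\zeta}_{p,1})}\lesssim\|g\|_{F^\tau_T}
+\|u\|_{L^1_T(B^{\tau+2-\zeta}_{p,1})}.
\]
Furthermore,
\[
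\|\D_ju\|_{L^1_T(L^p)}
\leq\big(T\|\D_ju\|_{L^\infty_T(L^p)}\big)^{\zeta/4}
\|\D_ju\|_{L^1_T(L^p)}^{1-\zeta/4}
\lesssim T^{\zeta/4}2^{-j(\tau+2-\zeta/2)}\|U\|_{E^\tau_T}.
\]
Thus $\|u\|_{L^1_T(B^{\tau+2-\zeta}_{p,1})}\lesssim
T^{\zeta/4}\|U\|_{E^\tau_T}$. For $T\leq T_0$ small, this term is absorbed in
\eqref{almost}, and \eqref{stokeseq} follows.

It remains to prove existence. The operators
$L_\theta U=(u(0),\p_tu-b_\theta w)$ map $E^\tau_T$ boundedly into
$\cP B^\tau_{p,r}\times F^\tau_T$, by \eqref{mult}. They depend affinely on
$\theta$, and we have just bounded them below uniformly. The operator $L_0$ is
onto: take $\n\Pi=\cQ g$, and solve $\p_tu-\mu\D u=\cP g$ by Duhamel's formula.
This pair belongs to $E^\tau_T$ by \eqref{blockest}, and $u$ is continuous in
time because its blocks are and $r<\infty$. By the method of continuity, $L_1$
is onto.
\end{proof}

\section{The transport equation for the density}\label{sTr}

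\begin{proposition}\label{transport}
Let $-N/\max(p,q')<\sigma<1+\nu_+$ and $\zeta>0$. There exist $c_1,C_1>0$,
independent of $T$, with the following property. Let $v$ be a divergence free
field such that
\[
\kappa:=\|v\|_{\tL^1_T(B^{N/p+1}_{p,\infty})}\leq c_1,
\]
and let $a\in L^\infty_T(B^\sigma_{q,\infty})$ solve $\p_ta+v\cdot\n a=g$,
$a(0)=a_0$. Then
\[
\|a\|_{L^\infty_T(B^{\sigma-\zeta}_{q,\infty})}\leq
C_1\big(\|a_0\|_{B^\sigma_{q,\infty}}
+\|g\|_{\tL^1_T(B^\sigma_{q,\infty})}\big).
\]
\end{proposition}

\begin{proof}
Let $X$ denote the sum in parentheses, and put
\[
W_n(t)=\sum_{k\leq n+3}2^{k(N/p+1)}\|\D_kv(t)\|_p,\qquad
V_n(t)=\int_0^tW_n\,dt'.
\]
Then $V_n\leq(n+5)\kappa$, and $0\leq V_n-V_j\leq(n-j)\kappa$ for $n\geq j$. We
have
\[
(\p_t+S_{j-1}v\cdot\n)\D_ja=\D_jg-R_j,\qquad
R_j=\D_j(v\cdot\n a)-S_{j-1}v\cdot\n\D_ja.
\]
Apply Lemma \ref{key} to the products $v^i\p_ia$, with the roles of $p$ and $q$
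exchanged. Then $G_n\leq2^{-n}W_n$, the exponent $\nu_+$ is unchanged, and
$\nu_-$ becomes $N/\max(p,q')$. Since $\|\D_l\n a\|_q\lesssim2^l\|\D_la\|_q$,
we obtain
\[
2^{j\sigma}\|R_j\|_q\leq C\sum_l2^{-2\nu|j-l|}\,W_{j\vee l}\,
2^{l\sigma}\|\D_la\|_q,
\]
where $2\nu=\min\big(1+\nu_+-\sigma,\ \sigma+N/\max(p,q')\big)>0$.

Set $\lambda=2C\sum_{i\in\mathbb Z}2^{-\nu|i|}$, and define $c_1$ by
$e^{\lambda c_1}=2^{\min(\nu,\zeta)}$. The quantity
\[
Y=\sup_j\sup_{t\leq T}e^{-\lambda V_j(t)}\,2^{j\sigma}\|\D_ja(t)\|_q
\]
is finite by assumption. For $n=j\vee l$ we have
\[
\int_0^tW_ne^{\lambda V_l}dt'\leq\int_0^tW_ne^{\lambda V_n}dt'
\leq\lambda^{-1}e^{\lambda V_n(t)}
\leq\lambda^{-1}2^{\nu|j-l|}e^{\lambda V_j(t)}.
\]
The field $S_{j-1}v$ belongs to $L^1_T(\mathrm{Lip})$, and its flow preserves
the Lebesgue measure. Therefore
\[
2^{j\sigma}\|\D_ja(t)\|_q\leq X+\int_0^t2^{j\sigma}\|R_j\|_q\,dt'
\leq X+\tfrac12Ye^{\lambda V_j(t)}.
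\]
It follows that $Y\leq2X$. We conclude by noting that
$e^{\lambda V_j}\leq2^{\zeta(j+5)}$.
\end{proof}

\section{Proof of existence}\label{sex}

Fix $\gamma<\gamma_1<\gamma_2<\min(1,\e)$. By \eqref{upper}, Proposition
\ref{transport} applies with $\sigma=N/q+\gamma_2$ and
$\zeta=\gamma_2-\gamma_1$. Let $c_1,C_1$ be the resulting constants, and put
$M=C_1\|a_0\|_{A^{\gamma_2}}$. Let $T_0$ be given by Proposition \ref{stokes}
with $\tau=s$. We shall choose first a small $\eta>0$, and then a small
$T\leq T_0$.

\subsubsection*{A compact set of densities}

Let $\cK$ be the set of all $a\in C([0,T];A^\gamma)$ such that $a(0)=a_0$ and,
for all $t,t'\in[0,T]$ and $R>0$,
\begin{enumerate}
\item[(K1)] $\|a(t)\|_{A^{\gamma_1}}\leq M$,
\item[(K2)] $\|a(t)-a(t')\|_{B^{-1}_{q,\infty}}\leq|t-t'|^{1/4}$,
\item[(K3)] $a(t)\geq\inf a_0$,
\item[(K4)] $\|a(t)\|_{L^q(|x|>R+1)}\leq\|a_0\|_{L^q(|x|>R)}$.
\end{enumerate}
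This set is convex and closed, and it contains the constant path $a_0$. For
some $\beta\in(0,1)$, we have the interpolation inequality
$\|z\|_{A^\gamma}\leq\|z\|_{B^{-1}_{q,\infty}}^\beta
\|z\|_{A^{\gamma_1}}^{1-\beta}$. So (K1) and (K2) imply
\begin{equation}\label{holder}
\|a(t)-a(t')\|_{A^\gamma}\leq(2M)^{1-\beta}|t-t'|^{\beta/4}.
\end{equation}
By the Kolmogorov-Riesz criterion, the functions satisfying (K1) and (K4) form
a relatively compact subset of $L^q$, and hence of $A^\gamma$ by the same
interpolation inequality. Ascoli's theorem shows that $\cK$ is compact in
$C([0,T];A^\gamma)$.

Let $U_L\in E^s_{T_0}$ be the solution given by Proposition \ref{stokes} for the
data $(u_0,f)$. Once $\eta$ is fixed, \eqref{small} and \eqref{holder} allow us
to choose $T$ so that
\begin{equation}\label{choiceT}
[U_L]_s\leq\eta/2\qquad\text{and}\qquad
\|a-a_0\|_{L^\infty_T(A^\gamma)}\leq\eta\quad\text{for all }a\in\cK.
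\end{equation}

\subsubsection*{The velocity associated with a density}

The set $\cB=\{U\in E^s_T:[U]_s\leq\eta\}$ is closed in $E^s_T$. For $a\in\cK$
and $U\in\cB$, let $\Phi_a(U)$ be the solution given by Proposition
\ref{stokes} for the initial value $u_0$ and the source
\[
g=f+(a-a_0)w-\dv(u\otimes u).
\]
The fixed points of $\Phi_a$ solve the momentum equation of \eqref{sys}. From
\eqref{stokeseq}, \eqref{mult}, Corollary \ref{conv} and \eqref{choiceT}, we get
for $a,\bar a\in\cK$ and $U,\bar U\in\cB$
\begin{gather*}
[\Phi_a(U)]_s\leq\eta/2+C\eta^2,\\
\|\Phi_a(U)-\Phi_{\bar a}(\bar U)\|_{E^s_T}\leq
C\eta\big(\|U-\bar U\|_{E^s_T}+\|a-\bar a\|_{L^\infty_T(A^\gamma)}\big),
\end{gather*}
where $C$ is independent of $\eta$ and $T$. We require $C\eta\leq1/2$. Then
$\Phi_a$ is a contraction of $\cB$, and its fixed point
$U[a]=(u[a],\n\Pi[a])$ satisfies
\begin{equation}\label{lip}
\|U[a]-U[\bar a]\|_{E^s_T}\leq\|a-\bar a\|_{L^\infty_T(A^\gamma)}.
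\end{equation}

\subsubsection*{The density associated with a velocity}

Fix $n\geq0$. For $a\in\cK$, the field $v=S_nu[a]$ is divergence free, and all
its space derivatives belong to $L^1_T(L^\infty)$. Let $X_t$ be its flow, and
define
\[
\Psi_n(a)(t)=a_0\circ X_t^{-1}.
\]
Composition with $X_t^{-1}$ is bounded on every $W^{k,q}$, uniformly in $t$. By
interpolation, $\Psi_n(a)\in L^\infty_T(A^{\gamma_2})$, with a bound that may
depend on $n$. On the other hand, Bernstein's inequality gives, uniformly in
$n$,
\[
\|v\|_{\tL^1_T(B^{N/p+1}_{p,\infty})}+\|v\|_{L^{4/3}_T(L^\infty)}
\lesssim[U[a]]_s\leq\eta.
\]
We claim that $\Psi_n(a)\in\cK$ if $\eta$ is small enough, independently of $n$
and $T\leq1$. Indeed:
\begin{itemize}
\item (K1) is Proposition \ref{transport}.
\item (K2) follows from H\"older's inequality in time, since
\[
\|\p_t\Psi_n(a)\|_{B^{-1}_{q,\infty}}
=\|\dv(v\Psi_n(a))\|_{B^{-1}_{q,\infty}}\lesssim\|v\|_\infty\|a_0\|_q.
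\]
\item (K3) is obvious.
\item (K4) holds because $X_t$ preserves the measure and
$|X_t(x)-x|\leq\|v\|_{L^1_T(L^\infty)}\leq1$.
\end{itemize}
Continuity in time follows from \eqref{holder}. This completes the choice of
$\eta$, and thus of $T$.

The map $\Psi_n:\cK\to\cK$ is continuous. Indeed, if $a^i\to a$ in $\cK$, then
$S_nu[a^i]\to S_nu[a]$ in $L^1_T(W^{1,\infty})$ by \eqref{lip}. So the inverse
flows converge, and $\Psi_n(a^i)\to\Psi_n(a)$ pointwise because $a_0$ is
continuous. As $\cK$ is compact, the convergence takes place in $\cK$.
Schauder's theorem now provides $a^n\in\cK$ with $\Psi_n(a^n)=a^n$, so that
\begin{equation}\label{approx}
\p_ta^n+\dv\big(a^nS_nu[a^n]\big)=0,\qquad a^n(0)=a_0.
\end{equation}

\subsubsection*{Passage to the limit}

A subsequence of $(a^n)$ converges in $\cK$, hence uniformly, to some $a$. By
\eqref{lip}, $U[a^n]\to U[a]$ in $E^s_T$, and therefore $S_nu[a^n]\to u[a]$ in
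$L^1_T(L^\infty)$. Passing to the limit in \eqref{approx}, we find that $a$ is
transported by $u[a]$. The momentum equation holds by the definition of $U[a]$.
Finally, $a\in\cK$ and $U[a]\in E^s_T$ give \eqref{class} and the lower bound on
$1+a$. \hfill$\Box$

\section{Proof of uniqueness}\label{sun}

Assume \eqref{hypU}, so that \eqref{srangeU} holds. Let $(a^1,U^1)$ and
$(a^2,U^2)$ be two solutions as in Theorem \ref{main}, with the same data. By
the momentum equation, \eqref{mult} and the proof of Corollary \ref{conv},
$\p_tu^i\in F^s_T$. Thus $U^i\in E^s_T\subset E^{s-1}_T$. The differences
$\delta a=a^2-a^1$ and $\delta U=U^2-U^1$ satisfy $\delta a(0)=0$,
$\delta u(0)=0$ and
\begin{align}
\p_t\delta a+u^2\cdot\n\delta a&=-\delta u\cdot\n a^1,\label{da}\\
\p_t\delta u-(1+a_0)\delta w&=(a^2-a_0)\delta w+\delta a\,w^1
-\dv(u^2\otimes\delta u+\delta u\otimes u^1).\label{du}
\end{align}
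By \eqref{small} and the continuity of $a^2$ in time, the quantity
\[
\eta(T)=\|a^2-a_0\|_{L^\infty_T(A^\gamma)}+[U^1]_s+[U^2]_s
\]
tends to $0$ with $T$. In what follows, $T$ is small.

We begin with the density. Put $\sigma=N/q-1+2\gamma/3$. By \eqref{hyp} and
\eqref{upper},
\[
-\frac N{\max(p,q')}<\sigma<\sigma+\frac\gamma3<\nu_+.
\]
So Corollary \ref{prod} (iii) applies with $p$ and $q$ exchanged, and with
$\alpha=-\gamma/3$, $m=1$, $r=\infty$, $\tau=\sigma$ and
$\tau'=\sigma+\gamma/3$. It gives
\[
\|\delta u\cdot\n a^1\|_{\tL^1_T(B^\sigma_{q,\infty})}\lesssim
\|\delta u\|_{\tL^1_T(B^{N/p}_{p,\infty})}\|a^1\|_{L^\infty_T(A^\gamma)}
\lesssim\|\delta U\|_{E^{s-1}_T}.
\]
Proposition \ref{transport}, applied to \eqref{da} with $\zeta=\gamma/3$, then
yields
\begin{equation}\label{daest}
\|\delta a\|_{L^\infty_T(A^{\gamma/3-1})}\lesssim\|\delta U\|_{E^{s-1}_T}.
\end{equation}

Next we use Corollary \ref{prod} (iii) with $\alpha=\gamma/3-1$, $m=\infty$,
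$\tau=s-1$ and $\tau'=s$. Conditions \eqref{cond} reduce to $s<\nu_++\gamma/3$
and $s-1>-\nu_--\gamma/3$, which hold by \eqref{srange} and \eqref{srangeU}.
Together with \eqref{daest}, this gives
\[
\|\delta a\,w^1\|_{F^{s-1}_T}\lesssim
\|\delta a\|_{L^\infty_T(A^{\gamma/3-1})}\|w^1\|_{F^s_T}
\lesssim\eta(T)\|\delta U\|_{E^{s-1}_T}.
\]
The other terms on the right-hand side of \eqref{du} obey the same bound, by
\eqref{mult} and Corollary \ref{conv} with $\tau=s-1$. Proposition \ref{stokes}
with $\tau=s-1$ therefore gives
\[
\|\delta U\|_{E^{s-1}_T}\leq C\eta(T)\|\delta U\|_{E^{s-1}_T}.
\]
Hence $\delta U=0$ for small $T$, and $\delta a=0$ by \eqref{daest}.

Finally, let $t_0$ be the largest time such that $(a^1,u^1)=(a^2,u^2)$ on
$[0,t_0]$. It exists by continuity. The argument above used only that
$a_0\in A^\gamma$ and $\inf(1+a_0)>0$, so it can be restarted at $t_0$. Thus
$t_0$ is the final time. The pressure gradients then agree by \eqref{du}, and
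Theorem \ref{main} is proved. \hfill$\Box$

\section{On the case $r=\infty$}\label{sinf}

The finiteness of $r$ was used twice: in \eqref{small}, and to deduce the
continuity of $u$ in time from that of its blocks. Both properties persist if
$\ell^r$ is replaced by the space $c_0$ of sequences tending to zero. This space
is also stable under convolution by $\ell^1$, so all our estimates preserve it.
Consequently Theorem \ref{main} holds with $c_0$ in place of $\ell^r$, both in
the assumptions on $u_0,f$ and in the class of $u,\n\Pi$. This covers the data
with $r=\infty$ such that, for every $T$,
\[
2^{js}\big(\|\D_ju_0\|_p+\|\D_jf\|_{L^1_T(L^p)}\big)\longrightarrow0
\quad\text{as }j\to\infty.
\]
We make no claim for other data with $r=\infty$, which appear in Theorems 3 and
4 of \cite{H1}. The condition on $u_0$ is in fact necessary for the conclusion
stated there. Indeed, if $u\in\tL^1_T(B^{s+2}_{p,\infty})$, then
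$2^{js}\|\D_ju(t)\|_p\to0$ for almost every $t$. This condition defines a closed
subspace of $B^s_{p,\infty}$, so it holds at $t=0$ whenever
$u\in C([0,T];B^s_{p,\infty})$.

\section{Appendix}

\subsection{Elliptic estimates}\label{sEll}

\begin{proof}[Proof of Lemma \ref{ell}]
If $\cQ z=z$, then
$b_\theta\D_jz=\D_j\cQ(b_\theta z)-\theta[\D_j\cQ,a_0]z$. Let
$\tau_1,\tau_2\in J$ with $\tau_2\leq\tau_1+\gamma$. Corollary \ref{prod} (ii)
shows that, for every such $z$ in $B^{\tau_1}_{p,1}$,
\begin{equation}\label{gain}
\|z\|_{B^{\tau_2}_{p,1}}\lesssim\|\cQ(b_\theta z)\|_{B^{\tau_2}_{p,1}}
+\|z\|_{B^{\tau_1}_{p,1}}.
\end{equation}

Fix $\tau'\in J\cap[\tau-\gamma,\tau)$. Multiplication by $a_0$ is compact from
$B^\tau_{p,1}$ to $B^{\tau'}_{p,1}$. To see this, take $\gamma'\in(0,\gamma)$
with $-\nu_--\gamma'<\tau<\nu_++\gamma'$. As $q<\infty$, $a_0$ is a limit of
$C^\infty_c$ functions in $B^{N/q+\gamma'}_{q,1}$. By Corollary \ref{prod}
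(iii), the corresponding compact operators converge in norm.

Suppose that the lemma fails. Then there are $\theta_n\to\theta$ and
$z_n=\cQ z_n$ such that $\|z_n\|_{B^\tau_{p,1}}=1$ and
$\cQ(b_{\theta_n}z_n)\to0$ in $B^\tau_{p,1}$. Since
\[
z_n=\cQ(b_{\theta_n}z_n)-\theta_n\cQ(a_0z_n),
\]
a subsequence converges in $B^{\tau'}_{p,1}$. Its limit $z$ satisfies $\cQ z=z$
and $\cQ(b_\theta z)=0$, and $z\neq0$ by \eqref{gain}.

We claim that $z\in L^2$. Finitely many applications of \eqref{gain} give
$z\in B^{\nu_+}_{p,1}\subset L^p$. If $p\leq2$, then \eqref{srange} gives
$z\in B^s_{p,1}\subset B^{N/2-1}_{2,1}\subset L^2$. If $p>2$, we use
$z=-\theta\cQ(a_0z)$ and $a_0\in L^q\cap L^\infty$. They show that $z\in L^m$
with $2<m<\infty$ implies $z\in L^{\bar m}$, where
$1/\bar m=\min(1/2,\,1/m+1/q)$. We reach $L^2$ in finitely many steps. Now
\[
\int b_\theta|z|^2dx=\int b_\theta z\cdot\cQ z\,dx
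=\int\cQ(b_\theta z)\cdot z\,dx=0,
\]
which contradicts $z\neq0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bern}]
Let $I=\int_{v\neq0}|v|^{p-2}|\n v|^2dx$. Integration by parts gives
\[
-\int|v|^{p-2}v\,\D v\,dx\geq(p-1)I.
\]
For $p<2$, one first replaces $|v|^{p-2}$ by $(v^2+\epsilon)^{p/2-1}$ and then
lets $\epsilon\to0$. It remains to bound $I$ from below when $j\geq0$.

If $p\leq2$, Bernstein's and H\"older's inequalities give
\[
2^{2j}\|v\|_p^2\lesssim\|\n v\|_p^2\leq I\,\|v\|_p^{2-p}.
\]
If $p>2$, write $v=\dv\psi$ with $\psi=\n\D^{-1}v$. Then
\[
\|v\|_p^p=-(p-1)\int|v|^{p-2}\n v\cdot\psi\,dx
\lesssim I^{1/2}\|v\|_p^{p/2-1}\|\psi\|_p
\lesssim2^{-j}I^{1/2}\|v\|_p^{p/2}.
\]
In both cases $2^{2j}\|v\|_p^p\lesssim I$.
\end{proof}

\subsection{Commutator estimates}\label{sComm}

\begin{proof}[Proof of Lemma \ref{key}]
Here $p$ and $q$ are arbitrary. Write $g_k=\D_kg$ and $h_l=\D_lh$, so that
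\[
R_j=\sum_l[D_j,S_{j-1}g]h_l+\sum_l\sum_{k\geq j-1}D_j(g_kh_l).
\]
The first sum vanishes for $j\leq0$. For $j\geq1$, the spectrum of $S_{j-1}g$
lies in $\{|\xi|\leq\frac232^j\}$, so only the terms with $|l-j|\leq5$
contribute. Moreover, $D_j$ is the convolution with $2^{jN}\phi(2^j\cdot)$ for a
fixed Schwartz function $\phi$. The mean value theorem and Bernstein's
inequality give
\[
\|[D_j,S_{j-1}g]h_l\|_p\lesssim2^{-j}\|\n S_{j-1}g\|_\infty\|h_l\|_p
\lesssim G_j\|h_l\|_p\lesssim\omega(j-l)\,G_{j\vee l}\|h_l\|_p.
\]

In the second sum, $\|D_j(g_kh_l)\|_p\lesssim\|\D_j(g_kh_l)\|_p$. The terms with
$l\geq k+4$ vanish, because the spectrum of $g_kh_l$ then lies outside
$\{|\xi|\leq\frac832^j\}$. Two cases remain, and each involves at most seven
values of $k$ for a given $l$.

\emph{Case $l\leq k-4$.} The spectrum of $g_kh_l$ lies in
$\{|\xi|\geq\frac7{12}2^k\}$, so we may assume $j-1\leq k\leq j+2$, and then
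$l<j$. Let $m=\max(p,q)$ and $1/\bar m=1/p-1/m$. H\"older's and Bernstein's
inequalities give
\[
\|g_kh_l\|_p\leq\|g_k\|_m\|h_l\|_{\bar m}
\lesssim2^{(l-k)\nu_+}\,2^{kN/q}\|g_k\|_q\|h_l\|_p
\lesssim\omega(j-l)\,G_j\|h_l\|_p.
\]

\emph{Case $|k-l|\leq3$.} Then $l\geq j-4$ and $|k-(j\vee l)|\leq3$. Let
$m=\max(p',q)$ and $1/\bar m=1/p+1/m\leq1$. Bernstein's inequality from
$L^{\bar m}$ to $L^p$ gives
\begin{align*}
\|\D_j(g_kh_l)\|_p&\lesssim2^{j\nu_-}\|g_k\|_m\|h_l\|_p
\lesssim2^{(j-k)\nu_-}\,2^{kN/q}\|g_k\|_q\|h_l\|_p\\
&\lesssim\omega(j-l)\,G_{j\vee l}\|h_l\|_p.
\end{align*}
Summing over $k$ and $l$ proves \eqref{keyeq}.
\end{proof}

\end{document}
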